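# A short proof of Walker's theorem on distality rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walker proved that an NIP theory is $m$-distal if and only if products of pairwise commuting invariant types are $m$-determined, and that its distality rank is unchanged by naming parameters. We give a short proof that uses only the basic properties of invariant types. Walker's Base Change Lemma is replaced by an argument with one formula, one finite alternating sequence and one automorphism.

## 1. The theorem

Let $T$ be a complete theory with monster model $\mathcal U$, and fix $m\ge 1$. Tuples may be infinite. Sequences and parameter sets are small.

A *Dedekind partition* is an indiscernible sequence $I=I_0+\dots+I_{m+1}$ with nonempty pieces such that, for each $i\le m$, the piece $I_i$ has no last term and $I_{i+1}$ has no first term. Given $a=(a_0,\dots,a_m)$ and $S\subseteq\{0,\dots,m\}$, the subtuple $a_S$ *inserts* if $I$ stays indiscernible when each $a_i$ with $i\in S$ is placed between $I_i$ and $I_{i+1}$.

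The partition is *$m$-distal* if $a$ inserts whenever all $a_S$ with $|S|=m$ do. The theory is *$m$-distal* if every Dedekind partition is. Its *distality rank* $\mathrm{DR}(T)$ is the least such $m$, or $\omega$ if there is none.

For a complete type $r(x_0,\dots,x_{n-1})$, let $r_S$ be its restriction to the variables $x_S$, and put
$$r^{[m]}=\bigcup_{|S|=m}r_S .$$
The type $r$ is *$m$-determined* if $r^{[m]}\vdash r$.

**Theorem (Walker [W]).** *Let $T$ be NIP. The following are equivalent.*

1. *$T$ is $m$-distal.*
2. *For every $n>m$, every product of $n$ pairwise commuting global invariant types is $m$-determined.*
3. *Every product of $m+1$ pairwise commuting global invariant types is $m$-determined.*

*Moreover, $\mathrm{DR}(T_B)=\mathrm{DR}(T)$ for every small $B$, where $T_B$ is $T$ with the elements of $B$ named.*

The equivalence is the type determinacy theorem of [W]. The last assertion is its Base Change Theorem.

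### Previous proofs

The case $m=1$ is due to Simon [S1]; see also [S2, Chapter 9]. Both treatments rest on base change lemmas, which transport a witness of non-distality to a larger parameter set. Simon describes base change as the main technical difficulty in the study of distality [S2].

For general $m$, the only proof I know is Walker's. Its core is his Base Change Lemma, proved by a recursion. Each round makes a new copy of the witness, finds an $m$-subtuple on which a formula fails, and inserts that subtuple into a growing indiscernible sequence. The recursion maintains $m+1$ auxiliary sequences and ends with a pigeonhole argument. Non-dense index orders require a modified construction, with reserved points and a count of alternations.

More recently, Chernikov and Westhead [CW] developed determinacy for Keisler measures. Tong [T] used Walker's work, together with a solution to a question of Goode, to show that stable theories have distality rank $2$ or $\omega$.

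### What is new

The proof is new; the theorem and its corollaries are Walker's. We leave the witness and the sequence fixed and move the parameters of a single formula (Lemma 2). A projection remark, $(*)$ below, then handles all $m$-subtuples at once. This removes the copies of the witness, the auxiliary sequences, the pigeonhole argument and the case distinction on order types.

The alternation step in Lemma 2 is a classical NIP argument; see [HP, Section 2] and the proof of [CS, Proposition 1.1]. Section 4 streamlines Walker's diagonal construction by building the whole array at once. No result about distality is assumed.

## 2. Conventions

We use NIP in the following form: no formula with parameters alternates in truth value infinitely often along an indiscernible sequence.

The following facts hold in every theory [S2, Section 2.2].

- A global type is *$A$-invariant* if it is fixed by $\operatorname{Aut}(\mathcal U/A)$, and *invariant* if this holds for some small $A$. A global type that is finitely satisfiable in $A$ is $A$-invariant.
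- The product of $A$-invariant types $p,q$ is the $A$-invariant type such that, for $D\supseteq A$, we have $(a,b)\models(p\otimes q)|D$ if and only if $a\models p|D$ and $b\models q|Da$. The types *commute* if $p(x)\otimes q(y)=q(y)\otimes p(x)$.
- Products are associative and restrict to subproducts. A product along an infinite linear order is the union of its finite subproducts.
- A *Morley sequence* of an $A$-invariant type $p$ over $A$ is a realization over $A$ of a product of copies of $p$. For length at most $\omega$, this means $d_k\models p|Ad_{<k}$ for all $k$. Morley sequences over $A$ are $A$-indiscernible, and two Morley sequences of $p$ with the same index order have the same type over $A$.

We write $\sigma\psi$ for the result of applying an automorphism $\sigma$ to the parameters of a formula $\psi$. Subsets of a sequence, and the order of its terms, always refer to indices.

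Finally, let $r$ be a complete type over a small set, and let $\psi(x_S)$ have arbitrary parameters. Every realization of $r_S$ extends to a realization of $r$, so
$$r\vdash\psi(x_S)\quad\Longrightarrow\quad r_S\vdash\psi(x_S).\tag{$*$}$$

## 3. From types to sequences

In this section $T$ is NIP and $I$ is a Dedekind partition.

For $b,c\in I_0\times\dots\times I_m$, write $b<c$ if $b_i<c_i$ for all $i$. A *tail* is a set $\{c:c>b\}$. Every increasing sequence in this product is indiscernible. Hence every formula $\psi(x_0,\dots,x_m)$ over $\mathcal U$ has constant truth value on some tail, since otherwise it would alternate along an infinite increasing sequence.

The formulas true on some tail therefore form a global type $p$, the *limit type* of the partition. Write $p_i$ for its restriction to $x_i$. We first check two standard properties.

**Lemma 1.**

(a) *The types $p_i$ are invariant, they commute pairwise, and their product is $p$.*

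(b) *A tuple $a_S$ inserts if and only if $a_S\models p_S|I$. Thus $I$ is $m$-distal if and only if $p|I$ is $m$-determined.*

*Proof.* (a) The type $p_i$ consists of the formulas eventually true along $I_i$. It is finitely satisfiable in $I_i$, hence invariant. By the definition of the product, the truth value of $\psi$ in $p_0\otimes\dots\otimes p_m$ is the iterated limit
$$\lim_{c_m\in I_m}\cdots\lim_{c_0\in I_0}\psi(c_0,\dots,c_m),$$
and likewise for any other order of the factors. Since $\psi$ is constant on a tail, all these limits equal its truth value in $p$. So the product in any order is $p$, and restricting to two variables gives commutation.

(b) Let $C\subseteq I$ be finite. All tuples $c$ in a suitable tail have the same position relative to $C$ as the $m+1$ cuts. By indiscernibility of $I$, both conditions say that $a_S\equiv_C c_S$ for every such $C$ and $c$. ∎

**Lemma 2.** *For every $\psi\in p$ and every finite $C\subseteq I$, there is $\sigma\in\operatorname{Aut}(\mathcal U/C)$ such that $p|I\vdash\sigma\psi$.*

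*Proof.* For each $i\le m$, choose a nonempty proper initial segment $J_i$ of $I_{i+1}$ that avoids $C$. Let
$$A=I\setminus(J_0\cup\dots\cup J_m).$$
Then $A$ contains $C$ and a nonempty end segment of each of $I_0,\dots,I_m$. So $p$ is finitely satisfiable in $A$, and is $A$-invariant.

No $J_i$ has a first term, so we can choose $e_0>e_1>\cdots$ in $J_0\times\dots\times J_m$, decreasing in every coordinate. Relative to $Ae_{<k}$, the coordinates of $e_k$ have the same position as the $m+1$ cuts. By indiscernibility, $e_k\models p|Ae_{<k}$. Thus $(e_k)$ is a Morley sequence of $p$ over $A$ that lies inside $I$.

Now try to build another Morley sequence $d_0,d_1,\dots$ of $p$ over $A$, with $\psi(d_k)$ true exactly when $k$ is even. The even steps are always possible, because $\psi\in p$. By NIP, some odd step $k$ is impossible. This means that
$$p|Ad_{<k}\vdash\psi .$$
Take $\sigma\in\operatorname{Aut}(\mathcal U/A)$ sending $d_{<k}$ to $e_{<k}$. Since $\sigma$ fixes $p$, we get $p|Ae_{<k}\vdash\sigma\psi$. As $Ae_{<k}\subseteq I$, the lemma follows. ∎

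**Proposition 3.** *Let $\varphi$ be a formula over $I$. If $p^{[m]}\vdash\varphi$, then $(p|I)^{[m]}\vdash\varphi$.*

*Proof.* By compactness there are $\psi_S\in p_S$, for $|S|=m$, such that $\psi=\bigwedge_S\psi_S$ implies $\varphi$. Lemma 2 gives an automorphism $\sigma$ that fixes the parameters of $\varphi$ and satisfies $p|I\vdash\sigma\psi$. By $(*)$, we have $p_S|I\vdash\sigma\psi_S$ for each $S$. Hence
$$(p|I)^{[m]}\ \vdash\ \sigma\psi\ \vdash\ \sigma\varphi=\varphi.\qquad∎$$

**Proof of (3) ⇒ (1).** Let $I$ be any Dedekind partition. By (3) and Lemma 1(a), its limit type $p$ is $m$-determined. By Proposition 3, so is $p|I$. By Lemma 1(b), $I$ is $m$-distal. ∎

## 4. From sequences to types

**Proof of (1) ⇒ (3).** Let $p_0,\dots,p_m$ be pairwise commuting invariant types, let $p$ be their product, and let $\varphi\in p$. Choose a small $B$ that contains the parameters of $\varphi$ and over which all $p_i$ are invariant.

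We build an array $(e_{t,i})$ with columns $t\in\mathbb Q$ and rows $i\le m$. For $X\subseteq\mathbb Q\times\{0,\dots,m\}$, let
$$q_X=\bigotimes_{(t,i)\in X}p_i(x_{t,i}),$$
with the factors in lexicographic order. Any other order that keeps each row increasing gives the same type. Indeed, on a finite set, two such orders differ by swaps of adjacent factors from different rows, and those factors commute.

Put $X^-=\{(t,i):t<i\}$ and $X^+=\{(t,i):t>i\}$. For every $S\subseteq\{0,\dots,m\}$, it follows that
$$q_{X^-}\otimes p_S\otimes q_{X^+}=q_{X^-\cup\{(i,i)\,:\,i\in S\}\cup X^+},\tag{$\dagger$}$$
where $p_S$ is written in the diagonal variables $x_{i,i}$.

Fix $e^-\models q_{X^-}|B$, and let $a$ be any realization of $(p|Be^-)^{[m]}$. It suffices to show that $\varphi(a)$ holds, for then $p^{[m]}\vdash\varphi$. Choose $e^+\models q_{X^+}|Be^-a$, and complete the array by setting $e_{i,i}=a_i$. Write $e_t$ for column $t$.

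For $j\le m$, apply $(\dagger)$ with $S=\{0,\dots,m\}\setminus\{j\}$. It shows that $(e_t)_{t\ne j}$ is a Morley sequence of $p$ over $B$, and so is $B$-indiscernible.

Append a fixed enumeration of $B$ to every column. The columns with $t\notin\{0,\dots,m\}$ now form a Dedekind partition into which any $m$ of the remaining $m+1$ columns insert. By (1), all of them insert. So $(e_t)_{t\in\mathbb Q}$ is $B$-indiscernible, and
$$a=(e_{i,i})_{i\le m}\equiv_B(e_{i-1,i})_{i\le m}.$$
The tuple on the right is part of $e^-$ and realizes $p|B$. Hence $\varphi(a)$ holds. ∎

**Proof of (2) ⇔ (3).** Condition (3) is the case $n=m+1$ of (2). For larger $n$ we use induction. Let $p=p_0\otimes\dots\otimes p_{n-1}$. By associativity, the $m+1$ types
$$p_0,\ \dots,\ p_{m-1},\ \ p_m\otimes\dots\otimes p_{n-1}$$
commute pairwise. By (3), $p$ is implied by the subproducts that omit one of these $m+1$ blocks. Each such subproduct has between $m$ and $n-1$ of the original factors, so it is implied by $p^{[m]}$, either trivially or by induction. ∎

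**Proof that $\mathrm{DR}(T_B)=\mathrm{DR}(T)$.** Both theories are NIP. They have the same global invariant types and the same products. So, for each $m$, condition (3) holds in one if and only if it holds in the other. ∎

This completes the proof of the theorem.

## 5. Further consequences

For completeness, we derive the Base Change Lemma and the other two theorems of [W]. None of them was used above.

**Corollary 4 (Base Change Lemma).** *Let $T$ be NIP, let $I$ be a Dedekind partition with limit type $p$, and let $D$ be small. If every proper subtuple of $a=(a_0,\dots,a_m)$ inserts, then some $a'\equiv_I a$ realizes $(p|D)^{[m]}$.*

*Proof.* Otherwise $p^{[m]}\vdash\neg\theta$ for some $\theta\in\operatorname{tp}(a/I)$. Proposition 3 gives $(p|I)^{[m]}\vdash\neg\theta$. But $a$ realizes $(p|I)^{[m]}$ by Lemma 1(b). ∎

**Corollary 5 (independence of the order type).** *Let $T$ be NIP, and let $I,K$ be Dedekind partitions with the same EM-type. If $I$ is $m$-distal, so is $K$.*

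*Proof.* Let $p,q$ be the limit types of $I,K$. By compactness, extend $K$ to an indiscernible sequence $K'$ by enlarging each index to a copy of $\mathbb Q$. The pieces of $K'$ are dense without endpoints. Its limit type is still $q$, since $K_i$ is cofinal in $K'_i$ for $i\le m$.

Say that two finite tuples of terms *match* if they are ordered alike and corresponding terms lie in pieces with the same number. Let $\varphi(x,c)\in q|K$, and choose $c'$ in $I$ matching $c$. Then $\varphi(x,c')\in p|I$. By Lemma 1(b), this formula is implied by a conjunction of formulas $\psi_S(x_S,c',d')\in p_S$, with $|S|=m$ and $d'$ in $I$.

By density, there is $d$ in $K'$ such that $cd$ matches $c'd'$. The formulas $\psi_S(x_S,c,d)$ lie in $q_S$, and together they imply $\varphi(x,c)$. By Proposition 3 applied to $K$, we get $(q|K)^{[m]}\vdash\varphi(x,c)$. So $K$ is $m$-distal by Lemma 1(b). ∎

In a stable theory, a finite family of finite tuples is a *cycle* over $D$ if it is forking-dependent over $D$ but all its proper subfamilies are independent. The theory is *$k$-trivial* if there are no cycles of size $k+2$ over any small set.

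**Corollary 6.** *For $k\ge1$, a stable theory is $k$-trivial if and only if it is $(k+1)$-distal.*

*Proof.* We use the following standard facts of stability theory [TZ, Chapters 7–8]. A type over a model $M$ has a unique global nonforking extension, which is also its unique $M$-invariant extension. Invariant types commute. Tuples are independent over $M$ exactly when they realize, over $M$, the product of the nonforking extensions of their types.

Put $m=k+1$. We show that (3) fails exactly when there is a cycle of size $m+1$.

Suppose $p=p_0\otimes\dots\otimes p_m$ contains a formula $\varphi$ not implied by $p^{[m]}$. Restricting variables, we may assume each $x_i$ is finite. Choose a small model $M$ that contains the parameters of $\varphi$ and over which all $p_i$ are invariant. Any realization of $(p|M)^{[m]}\cup\{\neg\varphi\}$ is a cycle over $M$.

Conversely, let $a=(a_0,\dots,a_m)$ be a cycle. Passing to a nonforking extension of its type, we may assume its base is a model $M$. Let $r$ be the global nonforking extension of $\operatorname{tp}(a/M)$, and let $p=r_0\otimes\dots\otimes r_m$. Since the proper subtuples of $a$ are independent, uniqueness gives $r^{[m]}=p^{[m]}$. Since $a$ is dependent, $r\ne p$. So $p$ is not $m$-determined. ∎
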